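# A short proof that the card-cyclic-to-random shuffle mixes in order $n\log n$ steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morris, Ning and Peres proved that the card-cyclic-to-random shuffle has mixing time between $0.161\,n\log n$ and $6.59\,n\log n$ for large $n$. We give a short elementary proof of both of their bounds, with the better constants $0.239$ and $2.89$. The lower bound comes from one linear recursion. The upper bound comes from a counting identity and an involution.

## 1. Introduction

A deck is an ordering of the cards $[n]=\{1,\dots,n\}$, read from top to bottom. At step $t=1,2,\dots$ of the shuffle, the card with label $i_t\equiv t\pmod n$ is removed and reinserted in one of the $n$ positions, chosen uniformly. A *round* consists of moving the cards $1,\dots,n$ in turn.

Let $\mu_t^x$ be the law of the deck after $t$ steps from the deck $x$, let $\pi$ be the uniform law, and let $\|\cdot\|$ denote total variation distance. Put
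$$
d(t)=\max_x\|\mu^x_t-\pi\|,\qquad t_{\rm mix}(\varepsilon)=\min\{t:d(t)\le\varepsilon\}\qquad(0<\varepsilon<1).
$$
Every step preserves $\pi$, so $d$ is nonincreasing.

Let $\zeta=a+\mathrm ib$ be a root of
$$
e^\zeta=1+\zeta
$$
with smallest positive real part. Equivalently, $e^a\cos b=1+a$ and $e^a\sin b=b$. Numerically, $a=2.0888\ldots$

### Previous results

Pinsky [11] introduced the shuffle and showed that one round does not mix the deck. Morris, Ning and Peres [9] proved the following two bounds.

**(L)** For every $c<1/(2+2a)=0.1618\ldots$ and every $\varepsilon\in(0,1)$, we have $t_{\rm mix}(\varepsilon)\ge cn\log n$ for all large $n$.

**(U)** For $n\ge4$, we have $t_{\rm mix}(\varepsilon)\le C(n\log n-2n\log\varepsilon)$, where $C=1/(\log2-\log(e-1))=6.586\ldots$

I know of no other proof of the two-sided result. Jonasson [8] treats a variant with relabeling and takes its upper bound from [9].

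Bernstein and Nestoridi [1] state an upper bound of $\frac32n\log n$. They derive it by the singular-value method of Saloff-Coste and Zúñiga [12], using the representation-theoretic diagonalization of the random-to-random shuffle [4]. The singular values used are those of a move that selects a card by *position*. A move that selects a card by *label* is an orthogonal projection, with singular values $0$ and $1$, and I do not see how the argument transfers to it. I claim the upper constant below only as an improvement on (U).

### What is new

The contribution is a simpler proof of (L) and (U). It gives stronger forms of both.

**Theorem.**

1. *For every $\varepsilon\in(0,1)$ and all large $n$,*
$$
t_{\rm mix}(\varepsilon)\ge\frac{n}{2a}\,(\log n-4\log\log n).
$$
2. *For all integers $n\ge2$ and $r\ge0$, we have $d(rn)\le\binom n2 2^{-r}$. Consequently, for every $\varepsilon\in(0,1)$,*
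$$
t_{\rm mix}(\varepsilon)\le n\log_2(n^2/\varepsilon).
$$

Part 1 implies (L) because $1/(2a)=0.2393\ldots>1/(2+2a)$. Part 2 implies (U) because $2/\log 2=2.885\ldots<C$.

The only result we quote is Hoeffding's inequality [6, Theorems 2 and 4], which [9] also uses. If $Z$ is the sum of $m$ terms drawn without replacement from a finite list of numbers in $[-K,K]$, then
$$
\mathbb P(|Z-\mathbb EZ|\ge s)\le2\exp\!\big(-s^2/(2mK^2)\big)\qquad(s>0).\tag{H}
$$

## 2. The lower bound

We give the cards complex weights. We then show that some top segment of the shuffled deck is heavier than any top segment of a typical uniform deck. All implied constants are absolute.

**Red cards.** Start from the deck $1,2,\dots,n$. Colour the top $\lfloor n/2\rfloor$ cards red and the rest black. Let $B_t$ be the number of red cards after $t$ steps. The card moved at step $t+1$ is recoloured red if its new position is at most $B_t$, and black otherwise. With this rule, the red cards always form a top segment of the deck.

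Let $\xi_{t+1}$ be the indicator that the moved card is coloured red. Its conditional mean given the past is $B_t/n$. Hence
$$
D_{t+1}=\xi_{t+1}-B_t/n
$$
is a martingale difference, and $|D_{t+1}|\le1$.

**Weights.** Put $\omega=e^{\zeta/n}$, so that $|\omega|>1$. At time $t$, give card $c$ the weight $\omega^{h_t(c)}-1$, where $h_t(c)\in[n]$ is such that $c$ is next moved at step $t+h_t(c)$. Let $\Phi_t$ be the total weight of the red cards.

Comparing a Riemann sum with its integral gives, for $m\le n$,
$$
\sum_{h=1}^m(\omega^h-1)=nF(m/n)+O(1),\qquad F(s)=\frac{e^{\zeta s}-1-\zeta s}{\zeta}.
$$
Since $F(1)=0$, the whole deck has weight $O(1)$. Also $F(1/2)\neq0$, because squaring $e^{\zeta/2}=1+\zeta/2$ would give $\zeta=0$. Thus $|\Phi_0|\ge\delta n$ for some constant $\delta>0$ and all large $n$.

**The recursion.** At step $t+1$, the moved card has $h_t(c)=1$ and receives the new weight $\omega^n-1=\zeta$. For every other card, $h_t(c)$ drops by one. Using $\omega^0-1=0$ and $\omega^{-1}-1=-\zeta/n+O(n^{-2})$, we get
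$$
\begin{aligned}
\Phi_{t+1}&=\sum_{c\text{ red at time }t}\big(\omega^{h_t(c)-1}-1\big)+\zeta\xi_{t+1}\\
&=\omega^{-1}\Phi_t+(\omega^{-1}-1)B_t+\zeta\xi_{t+1}\\
&=\omega^{-1}\Phi_t+\zeta D_{t+1}+O(1/n).
\end{aligned}\tag{1}
$$
Let $T=\lfloor\frac n{2a}(\log n-4\log\log n)\rfloor$. Iterating (1) gives
$$
\Phi_T=\omega^{-T}\Phi_0+\zeta\sum_{t=1}^T\omega^{t-T}D_t+O(\log n).
$$
The first term has modulus at least $\delta ne^{-aT/n}\ge\delta\sqrt n\log^2n$. Martingale differences are orthogonal, so the sum has mean square modulus at most $T=O(n\log n)$. By Chebyshev's inequality,
$$
\mathbb P\big(|\Phi_T|>\sqrt n\log n\big)\to1.\tag{2}
$$

**The test.** Fix the weights at time $T$; they are deterministic. Let $E$ be the set of decks in which some top segment has total weight of modulus greater than $\sqrt n\log n$. By (2), the shuffled deck lies in $E$ at time $T$ with probability tending to $1$.

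In a uniform deck, the top $m$ cards are a sample without replacement. Their expected total weight is $O(1)$, and each weight has modulus at most $K=e^a+1$. Apply (H) to the real and imaginary parts with $s=\frac12\sqrt n\log n$, and sum over $m\le n$. For large $n$ this gives
$$
\pi(E)\le4n\exp\!\big(-\log^2n/(8K^2)\big)\to0.
$$
Hence $d(T)\to1$, so $t_{\rm mix}(\varepsilon)\ge T+1$ for large $n$. This proves part 1. ∎

## 3. The upper bound

### The shuffle as a chain on words

A *word* is a possibly empty sequence of distinct letters from $[n]$. A deck $y$ *contains* a word $w$ if $w$ is a subsequence of $y$. Let $\pi_w$ be the uniform law on the decks containing $w$. If $w$ has length $k$, each such deck has mass $k!/n!$.

For $i,c\in[n]$, define
$$
R_{i,c}\,w=
\begin{cases}
w&\text{if } i\notin w,\\
w\text{ with } i \text{ replaced by } c&\text{if } i\in w,\ c\notin w,\\
w\text{ with } i\text{ deleted}&\text{if } i\in w,\ c\in w\ \ (\text{including }c=i).
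\end{cases}
$$
Let $P_i$ be the transition matrix for removing card $i$ and reinserting it uniformly.

**Lemma 1.** *For every word $w$ and every $i\in[n]$,*
$$
\pi_wP_i=\frac1n\sum_{c=1}^n\pi_{R_{i,c}w}.
$$

*Proof.* Let $w$ have length $k$, and fix a deck $y$. Since $P_i$ is symmetric,
$$
(\pi_wP_i)(y)=\frac Nn\cdot\frac{k!}{n!},
$$
where $N$ is the number of ways to reinsert $i$ in $y$ so that the result contains $w$. If $i\notin w$, then $N$ is $n$ or $0$ according as $y$ contains $w$ or not, and the identity follows.

Suppose $i\in w$. Both sides vanish at $y$ unless the other $k-1$ letters of $w$ appear in $y$ in the right order. If they do, they cut $y$ into $k$ intervals, and $i$ must be put into one specified interval. Let that interval hold $m$ cards other than $i$, so that $N=m+1$. These $m$ cards are exactly the $c\notin w$ for which $y$ contains $R_{i,c}w$. The $k$ choices $c\in w$ all delete $i$. So the right side at $y$ equals
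$$
\frac1n\Big(m\,\frac{k!}{n!}+k\,\frac{(k-1)!}{n!}\Big)=\frac{m+1}n\cdot\frac{k!}{n!}.\qquad∎
$$

Define the *word chain* by $W_t=R_{i_t,U_t}W_{t-1}$, where $U_1,U_2,\dots$ are independent and uniform on $[n]$. A deck $x$ is itself a word, and $\pi_x$ is the point mass at $x$. So Lemma 1 and induction give
$$
\mu_t^x=\mathbb E\,\pi_{W_t}\qquad\text{when }W_0=x.\tag{3}
$$
It therefore suffices to couple word chains.

### Coupling for one round

Call two words *neighbours* if they differ by swapping two adjacent letters.

**Lemma 2.** *One round of the word chain from neighbours $w,w'$ can be coupled so that the resulting words are equal with probability at least $1/2$, and are neighbours otherwise.*

*Proof.* Let $i<j$ be the swapped letters, and let $A$ and $B$ be the entries of $w$ that hold $i$ and $j$, respectively. An entry keeps its name when its letter is replaced. A round is driven by a uniform vector $U\in[n]^n$. The definition of $R_{i,c}$ shows:

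> $(*)$ If $w$ and $w'$ are driven by the same vector, they differ by swapping the letters in $A$ and $B$ until one of these entries is deleted. From then on they are equal.

We modify the vector that drives $w'$ so as to undo this swap.

*The involution.* Run $w$ with $U$, and suppose that $A$ and $B$ both survive the first $j$ steps. Then $B$ holds $j$ until step $j$, when it receives $q=U_j$. Let $\ell\in[i,j)$ be the last step before $j$ at which $A$ receives a new letter, and let $p=U_\ell$ be that letter. Survival of $A$ and the choice of $\ell$ give $p\notin[\ell,j]$.

Call $U$ *good* if $A$ and $B$ survive the first $j$ steps and also $q\notin[\ell,j]$. For good $U$, obtain $U^*$ by interchanging the values $p$ and $q$ wherever they occur among $U_\ell,\dots,U_j$. For all other $U$, put $U^*=U$.

Let $U$ be good. Neither $p$ nor $q$ is in the word just before step $\ell$. Otherwise it would stay there through step $j$, and $A$ or $B$ would be deleted. So the transposition $(p\ q)$ fixes that word, and it also fixes the letters $\ell,\dots,j$. The update rule commutes with renaming letters. Hence, during steps $\ell,\dots,j$, the run of $w$ with $U^*$ is the run of $w$ with $U$ with the letters $p$ and $q$ interchanged. This has two consequences.

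- The vector $U^*$ is good, with the same $\ell$ and with $p,q$ interchanged. Thus $U\mapsto U^*$ is an involution of $[n]^n$, and $U^*$ is uniform.
- After step $j$, these two runs of $w$ differ by swapping the letters in $A$ and $B$. By $(*)$, the run of $w'$ with $U^*$ then equals the run of $w$ with $U$. They agree for the rest of the round.

*The coupling.* Drive $w$ by $U$ and $w'$ by $U^*$. The results are equal if $U$ is good. Otherwise $(*)$ applies, so they are equal or neighbours. They can differ only if $A$ and $B$ survive the first $j$ steps and $\ell\le U_j<j$ (the value $U_j=j$ would delete $B$).

In that case $U_i\notin(U_j,j]$. Indeed, $U_i=j$ would delete $A$, while $i\le U_j<U_i<j$ would make $A$ change again at step $U_i$, giving $\ell\ge U_i>U_j$. Summing over $h=j-U_j$, the probability that the results differ is at most
$$
\mathbb P\big(U_j<j,\ U_i\notin(U_j,j]\big)\le\sum_{h=1}^{n-1}\frac1n\Big(1-\frac hn\Big)=\frac{n-1}{2n}<\frac12.\qquad∎
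$$

### Proof of part 2

Let $x,x'$ be neighbouring decks. Apply Lemma 2 in each round until the two word chains agree, and run them together afterwards. After $r$ rounds they differ with probability at most $2^{-r}$. By (3),
$$
\|\mu^x_{rn}-\mu^{x'}_{rn}\|\le2^{-r}.
$$
Any two decks are joined by at most $\binom n2$ adjacent swaps, and $\pi$ is the average of $\mu^y_{rn}$ over all decks $y$. The triangle inequality gives $d(rn)\le\binom n22^{-r}$. This is at most $\varepsilon$ for $r=\lfloor\log_2(n^2/\varepsilon)\rfloor$. ∎

## 4. Sources and comparison with the original proof

**Lower bound.** The boundary between red and black cards is the barrier of [9]. Combining an eigenfunction with a second-moment estimate is Wilson's method [13, 14], and approximate eigenfunctions were used by Jonasson [7]. Mossel, Peres and Sinclair [10] used the roots of $e^z=1+z$ to build a test function for cyclic-to-random transpositions.

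The proof in [9] has to locate the barrier. It uses a random start-up round, a comparison of a discrete moving average with a delay equation, a coupling in insertion distance, and a concentration estimate for a Doob martingale. A separate counting argument then distinguishes the deck from a uniform one. Here the test looks at all top segments at once, so the barrier never has to be located, and the recursion (1) replaces those four steps. The coupling estimate is also the source of the extra $2$ in the denominator $2+2a$.

**Upper bound.** The reduction to adjacent swaps is the path coupling idea of Bubley and Dyer [2], as in [9]. Lemma 1 is an intertwining in the sense of Diaconis and Fill [3]. It is a probabilistic relative of the commutation relation between insertion, deletion and replacement operators in Dieker and Saliola [4]. The involution is in the spirit of path switching, as in Gessel and Viennot [5].

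In a coupling of decks, an adjacent swap grows into a swap of two random blocks. The proof in [9] controls these blocks with a three-stage coupling, a computation of their mixed moments, and a two-variable optimization. In the word chain an adjacent swap never grows, and the only estimate needed concerns two independent uniform letters.
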